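\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}

\begin{document}
\title{Extensions of Fractional Precolorings:\\[1mm] Asymptotics and Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $g(k,d)$ be the least $\eps$ such that, in every fractionally $k$-colorable graph, every fractional $(k+\eps)$-precoloring of vertices at pairwise distance at least $d$ extends to the whole graph. The function $g$ is known except in the range $2<k<3$. For every rational $k$ in this range we prove that $g(k,d)=c(k)/d+O_k(1/d^2)$ with an explicit constant $c(k)$. This constant is at most $4(k-1)/3$, with equality exactly when $k=2+1/m$ for an integer $m$. We also prove, for every $d\ge4$, that $g(k,d)$ is continuous in $k$ outside the points $2+1/m$ with $1\le m<\lfloor d/2\rfloor$, and that it jumps at $k=3$. This settles one direction of a conjecture of van den Heuvel, Kr\'al', Kupec, Sereni and Volec. For $d\le7$ we prove both directions.
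\end{abstract}

\section{Introduction and main results}

A coloring of vertices that lie far apart can often be completed at the price of a slightly larger palette. The model result is due to Albertson~\cite{Alb}: in an $r$-colorable graph, any assignment of $r+1$ colors to vertices at pairwise distance at least four extends to an $(r+1)$-coloring. Albertson and West~\cite{AW} treated circular colorings. We consider the fractional version, in which the price tends to zero as the distance grows.

A \emph{fractional $k$-coloring} of a finite graph gives each vertex a subset of $[0,k)$ of measure one, so that the sets of adjacent vertices are disjoint; see~\cite{SU}. A \emph{fractional $k$-precoloring} gives such sets to some of the vertices. For a real $k\ge2$ and an integer $d\ge3$, let $g(k,d)$ be the infimum of all $\eps_0\ge0$ with the following property. For every $\eps\ge\eps_0$ and every fractionally $k$-colorable graph $G$, each fractional $(k+\eps)$-precoloring of vertices at pairwise distance at least $d$ extends to a fractional $(k+\eps)$-coloring of $G$. Kr\'al', Krnc, Kupec, Lu\v zar and Volec determined $g$ outside the interval $(2,3)$.

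\begin{theorem}[\cite{KKKLV}]\label{thm-old}
We have $g(k,3)=1$ for all $k\ge2$. If $k\in\{2\}\cup[3,\infty)$ and $d\ge4$, then $g(k,d)$ is the positive solution $\eps$ of $\lfloor d/4\rfloor\,\eps=R_d(k,\eps)$, where $R_d(k,\eps)$ equals
\[
\frac{k-1+\eps}{k+\eps}\,,\qquad \frac{k-1}{k}\,,\qquad \frac{k-1}{k+\eps}\,,\qquad \frac{(k-1)(1-\eps)}{k}
\]
for $d\equiv0,1,2,3\pmod 4$, respectively.
\end{theorem}

For these $k$, the product $d\cdot g(k,d)$ therefore tends to $4(k-1)/k$. Van den Heuvel, Kr\'al', Kupec, Sereni and Volec discovered that the remaining interval behaves differently.

\begin{theorem}[\cite{HKKSV}]\label{thm-source}
We have $g(k,4)=\frac12\bigl(\sqrt{(k-1)^2+4}-k+1\bigr)$ for $k\in[2,3)$, and $g(k,6)=\frac12\bigl(\sqrt{k^2+4}-k\bigr)$ for $k\in[5/2,3)$.
\end{theorem}

They also gave upper bounds for $d\le7$ and for $k<2+1/(\lfloor d/2\rfloor-1)$. For a fixed $k\in(2,3)$, these results concern only finitely many distances. They showed that $g(\cdot,d)$ jumps at $3$ when $4\le d\le7$, and made the following conjecture.

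\begin{conjecture}[{\cite[Conjecture 4]{HKKSV}}]\label{conj}
For every $d\ge4$, the set of discontinuities of $g(\cdot,d)$ on $[2,\infty)$ is
$E_d:=\{2+1/m: m=1,\dots,\lfloor d/2\rfloor-1\}$.
\end{conjecture}

Our main result determines the asymptotics of $g(k,d)$ for every rational $k$ not covered by Theorem~\ref{thm-old}. For $k\in(2,3)$, put
\begin{equation}\label{eq-par}
\begin{gathered}
\delta=k-2,\qquad m=\lceil1/\delta\rceil,\qquad \rho=1-(m-1)\delta,\qquad \sigma=m\delta-1,\\
\nu=\min\Bigl\{\sigma,\ \frac{\delta(1-\rho)}{1+\delta}\Bigr\}.
\end{gathered}
\end{equation}
Thus $\rho>0$, $\sigma\ge0$, $\rho+\sigma=\delta$ and $\rho+\delta\le1$.

\begin{theorem}\label{thm-main}
For every rational $k\in(2,3)$ we have $g(k,d)=c(k)/d+O_k(1/d^2)$, where
\[
c(k)=\frac{4(k-1)}3-\frac{4\rho}{3k}\bigl(\sigma(3-\rho+\sigma)-3\delta\nu\bigr).
\]
\end{theorem}

The last bracket lies between $\sigma(3-2\rho-2\delta)\ge\sigma$ and $4\sigma$. Hence $c(k)\le4(k-1)/3$, with equality exactly when $k=2+1/m$. As a further example, $c(k)=4(k^2-4k+5)/k$ for $5/2\le k\le(3+\sqrt5)/2$. The function $c$ is continuous on $(2,3)$, and at $3$ it tends to the value $8/3$ given by Theorem~\ref{thm-old}. At $2$ it tends to $4/3$, although $d\cdot g(2,d)\to2$.

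Our second result proves one of the two inclusions in Conjecture~\ref{conj} for all distances.

\begin{theorem}\label{thm-cont}
For every $d\ge4$, the function $g(\cdot,d)$ is continuous at every point of $[2,\infty)\setminus E_d$.
\end{theorem}

We prove the opposite inclusion only in part.

\begin{theorem}\label{thm-jump}
For every $d\ge4$, the function $g(\cdot,d)$ is discontinuous at $3$. For $k\in[5/2,3)$ we have $g(k,5)=1/k$ and $g(k,7)=1/(k+1)$. Conjecture~\ref{conj} holds for $4\le d\le7$.
\end{theorem}

The values for $d=5$ and $d=7$ were conjectured in~\cite{HKKSV}, where they were proved to be upper bounds.

Section~\ref{sect-prel} translates the problem into the language of intersecting families. It also contains a rounding lemma on which both Theorem~\ref{thm-main} and Theorem~\ref{thm-cont} rely. The three theorems are proved in Sections~\ref{sect-large}, \ref{sect-cont} and~\ref{sect-jump}, respectively. Section~\ref{sect-open} describes what remains open.

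\section{Notation, definitions and preliminary results}\label{sect-prel}

Throughout, $d\ge4$, $D=\lfloor d/2\rfloor$ and $L=\lfloor(d-1)/2\rfloor$. The letter $\kappa$ denotes the measure of the palette. We write $[p]=\{1,\dots,p\}$ and $x_+=\max\{x,0\}$. By definition, $k+g(k,d)$ is non-decreasing in $k$.

The Kneser graph $K_{p/q}$ has vertex set $V=\binom{[p]}q$, and two sets are adjacent if they are disjoint. For rational $k$, a graph is fractionally $k$-colorable if and only if it has a homomorphism to some $K_{p/q}$ with $p/q=k$; see~\cite{SU}. The independent sets of $K_{p/q}$ are the intersecting families. Two families are \emph{cross-intersecting} if every member of one meets every member of the other. A \emph{star} is a family $S_i=\{A\in V:i\in A\}$. By the Erd\H os--Ko--Rado Theorem~\cite{EKR}, if $k=p/q>2$, then an intersecting family has at most $|V|/k$ members, and only the stars attain this bound.

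Let $k=p/q=2+\delta\in(2,3)$ and fix $X\in V$. The \emph{type} of $A\in V$ is $t=|A\cap X|/q$. For a set of type $t$ we always write
\[
u=\frac{|A\setminus X|}{p-q}=\frac{1-t}{1+\delta}\,.
\]
The star $S_i$ is \emph{inner} if $i\in X$, and \emph{outer} otherwise. A set of type $t$ lies in a proportion $t$ of the inner stars and in a proportion $u$ of the outer stars. Disjoint sets of types $t$ and $t'$ exist if and only if $1-\delta\le t+t'\le1$. In that case we call the two types \emph{adjacent}.

Let $W$ be a set of vertices at pairwise distance at least $d$ in a graph $G$. For $s\in W$ and $\ell\in[L]$, the \emph{$\ell$-th layer} of $s$ consists of the vertices at distance $\ell$ from $s$. All layers are disjoint. The remaining vertices of $G-W$ form the \emph{base}. Only last layers have neighbors in the base. An edge between layers of two distinct vertices of $W$ joins their last layers, and it can exist only if $d$ is odd.

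The next two lemmas are probabilistic forms of ideas from~\cite{KKKLV,HKKSV}, namely splitting the palette independently of the precoloring, and using a universal graph made of rays.

\begin{lemma}\label{lem-ext}
Let $\kappa\ge2$ and $0\le\eta<1$. Let $(U^+,U^-)$ be a random pair of independent sets of $G-W$. Suppose that $U^+$ and $U^-$ agree on the base, that $U^+$ avoids all first layers, and that no edge between layers of distinct vertices of $W$ has both ends in $U^+\cup U^-$. If
\[
\Prob(v\in U^+)+(\kappa-1)\Prob(v\in U^-)\ge1-\eta\qquad\text{for all }v\notin W,
\]
then every fractional $\kappa'$-precoloring of $W$ with $\kappa'\ge\kappa/(1-\eta)$ extends to $G$.
\end{lemma}

\begin{proof}
For each $s\in W$, choose a set $C_s\subseteq[0,\kappa')$ of measure $\kappa'/\kappa$ containing the precolor of~$s$. Partition $[0,\kappa')$ according to the set $W_x=\{s:x\in C_s\}$. Divide each part among the outcomes of $(U^+,U^-)$ in proportion to their probabilities. In the layers of the vertices of $W_x$, give the color $x$ to the vertices of $U^+$. In the rest of $G-W$, give it to the vertices of $U^-$. No conflict arises, and each $v\notin W$ receives measure at least $(\kappa'/\kappa)(1-\eta)\ge1$.
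\end{proof}

In Sections~\ref{sect-large} and~\ref{sect-jump} we use this lemma as follows. Fix a homomorphism $v\mapsto A_v$ from $G$ to $K_{p/q}$, and choose a random family for the base. Given this choice, for every $s\in W$ and each sign, choose a random sequence of families, one for each layer of $s$. A vertex $v$ belongs to $U^\pm$ if $A_v$ lies in the corresponding family.

For a fixed $s$, we take types with respect to $X=A_s$, and we call the outcomes of these choices \emph{plus threads} and \emph{minus threads}. The \emph{mass} of a plus thread is its probability, and that of a minus thread is $\kappa-1$ times its probability. The \emph{coverage} of a set $A$ on a layer is the mass of the threads whose family on that layer contains $A$. We need every vertex to have coverage at least one.

\begin{lemma}\label{lem-univ}
Let $k=p/q\in(2,3)$, and let $\kappa>k+g(k,d)$ be rational. On one finite probability space there are a random intersecting family $F\subseteq V$ and, for every $X\in V$ and each sign, random families $I^\pm_0,\dots,I^\pm_D\subseteq V$ such that
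\begin{enumerate}[(a)]
\item $I^\pm_{\ell-1}\cup I^\pm_\ell$ is intersecting for each sign and each $\ell\in[D]$;
\item $I^\pm_D\subseteq F$, with equality if $d$ is even;
\item $X\in I^+_0$ and $X\notin I^-_0$;
\item $\Prob(A\in I^+_\ell)+(\kappa-1)\Prob(A\in I^-_\ell)=1$ for all $A\in V$ and $0\le\ell\le D$.
\end{enumerate}
In particular, $I_1^+$ contains no set of type $0$, and $\Prob(A\in F)\ge1/\kappa$ for all $A\in V$.
\end{lemma}

\begin{proof}
Write $\kappa=n/n'$. Let $C_1,\dots,C_n$ be the translates of $[0,1)$ by multiples of $1/n'$ modulo~$\kappa$. Each point of $[0,\kappa)$ lies in exactly $n'$ of them.

Consider the graph with vertices $(A,\ell,X,h)$, where $A,X\in V$, $0\le\ell\le D$ and $h\in[n]$. Join $(A,\ell,X,h)$ to $(B,\ell',X,h)$ if $A\cap B=\varnothing$ and $|\ell-\ell'|\le1$. If $d$ is even, identify all vertices $(A,D,\cdot,\cdot)$ with the same $A$. If $d$ is odd, join all vertices $(A,D,\cdot,\cdot)$ to all vertices $(B,D,\cdot,\cdot)$ whenever $A\cap B=\varnothing$. This graph is homomorphic to $K_{p/q}$, and the vertices $(X,0,X,h)$ are at pairwise distance at least $d$. Precolor $(X,0,X,h)$ with $C_h$ and fix an extension.

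Choose $x\in[0,\kappa)$ uniformly. Then choose $h^+$ uniformly subject to $x\in C_{h^+}$, and $h^-$ uniformly subject to $x\notin C_{h^-}$. Let $I^\pm_\ell$ consist of the sets $A$ such that $x$ is a color of $(A,\ell,X,h^\pm)$. Let $F$ consist of the sets $A$ such that $x$ is a color of some $(A,D,\cdot,\cdot)$. Then $F$ is intersecting and (a)--(c) hold. If we select $h^+$ with probability $1/\kappa$ and $h^-$ otherwise, the selected index is uniform and independent of $x$. This gives~(d).
\end{proof}

Given $X\in V$ and $J\subseteq[p]$, a \emph{cell} consists of all sets in $V$ with a prescribed type and a prescribed intersection with $J$. The following rounding lemma shows that, as far as the sizes of families in cells are concerned, two elements outside $J$ suffice. It is in the spirit of the work of P.~L.~Erd\H os, Frankl and Katona on profiles~\cite{EFK} and of two-part intersection theorems such as~\cite{Kat}. The use of the Kruskal--Katona Theorem follows Daykin~\cite{Day}.

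\begin{lemma}\label{lem-round}
Let $X\in V$, $J\subseteq[p]$, $i\in X\setminus J$ and $j\in[p]\setminus(X\cup J)$. For any finite list of families $I_\ell\subseteq V$ there are random families $\widehat I_\ell\subseteq V$ such that
\begin{enumerate}[(a)]
\item $\E|\widehat I_\ell\cap C|=|I_\ell\cap C|$ for every cell $C$;
\item if $I_\ell$ and $I_{\ell'}$ are cross-intersecting (possibly $\ell=\ell'$), then so are $\widehat I_\ell$ and $\widehat I_{\ell'}$;
\item if $A\in\widehat I_\ell$, then $\widehat I_\ell$ contains every set $B$ in the cell of $A$ with $B\supseteq A\cap\{i,j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\A\subseteq\binom Ya$ and $\A'\subseteq\binom Y{a'}$ be cross-intersecting, where $n=|Y|\ge a+a'$. Let $y$ and $y'$ be their densities, and put $x=a/n$ and $x'=a'/n$. We claim that
\begin{equation}\label{eq-kk}
y>x\quad\Longrightarrow\quad y'(1-x)\le x'(1-y).
\end{equation}
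We may assume that both families are non-empty, so $a,a'\ge1$. Write $|\A'|=\binom z{n-a'}$ with a real $z\ge n-a'$. By Lov\'asz's form of the Kruskal--Katona Theorem~\cite[Problem~13.31]{Lov}, at least $\binom za$ sets of size $a$ are contained in complements of members of $\A'$. None of them lies in $\A$. Hence $\binom za\le(1-y)\binom na<\binom{n-1}a$, so $z<n-1$, and
\[
\frac{y'}{x'}=\binom z{n-a'}\Big/\binom{n-1}{n-a'}\le\binom za\Big/\binom{n-1}a\le\frac{1-y}{1-x}\,.
\]

Now let $e\in Y\subseteq[p]$. For $Z\subseteq[p]\setminus Y$, the \emph{fiber} of $I_\ell$ over $Z$ is the family of all $T\in\binom Y{q-|Z|}$ with $Z\cup T\in I_\ell$. Let $y$ be its density and $x=(q-|Z|)/|Y|$. Choose a uniform $\xi\in(0,1)$, the same for all $\ell$ and $Z$. Replace the fiber by the empty family if $y\le\xi x$, by all of $\binom Y{q-|Z|}$ if $1-y<\xi(1-x)$, and by the sets containing $e$ otherwise.

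The expected density of the new fiber is $y$. Suppose that $I_\ell$ and $I_{\ell'}$ are cross-intersecting but the new families have disjoint members $A$ and $A'$. The old fibers over $A\setminus Y$ and $A'\setminus Y$ satisfy the hypotheses preceding~\eqref{eq-kk}. The first rule was applied to neither of them, so by~\eqref{eq-kk} the second rule was applied to neither. Thus $e\in A\cap A'$, a contradiction.

Perform this operation first with $(Y,e)=([p]\setminus(X\cup J),j)$, and then independently with $(Y,e)=(X\setminus J,i)$. In both rounds the sets over a given $Z$ lie in one cell, so (a) and (b) hold. After the first round, membership of a set depends only on its intersection with $X\cup J\cup\{j\}$, and it is monotone in the presence of $j$. So if $A$ and $B$ are as in~(c), then in the second round the fiber over $A\setminus Y$ is contained in the fiber over $B\setminus Y$. The same holds for the new fibers. Since $i\in A$ implies $i\in B$, we obtain~(c).
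\end{proof}

\section{Large distances}\label{sect-large}

In this section $k\in(2,3)$ is rational, and we use the parameters~\eqref{eq-par}. Note that $\nu=\sigma$ if and only if $\rho\ge\delta^2$. Put $f(t)=t(1-t)$, so that $f(t)=(1+\delta)tu$, and let
\[
\Gamma=2\delta\sum_{n=1}^{m-1}f(n\delta)-\rho\delta\nu,\qquad \gamma=\frac\Gamma{1+\delta}\,.
\]
Since $(m-1)\delta=1-\rho$ and $m\delta=1+\sigma$, we have
\[
2\delta\sum_{n=1}^{m-1}f(n\delta)=\frac{(1-\rho)(1+\sigma)(1+\rho-\sigma)}3=\frac{1-\delta^2+\rho\sigma(3-\rho+\sigma)}3\,.
\]
It follows that
\begin{equation}\label{eq-c}
c(k)=\frac{4(k-1)(1-\gamma)}k\,.
\end{equation}
Also $(1-\delta^2)/3\le\Gamma\le(m-1)\delta/2$, so $0<\gamma<1/2$.

The idea behind~\eqref{eq-c} is as follows. Between the base and a precolored vertex, colors of total measure about $2(k-1)/k$ must change from an inner star to an outer star or the other way. We will see that a change costs $1-\gamma$ per unit of measure, and that each of the roughly $d/2$ layers can pay $\eps$.

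\subsection{Upper bound}

A color that changes from $S_i$ to $S_j$ can still be used on $S_i\cap S_j$. This saving vanishes on the types $0$ and $1$, so it has to be redistributed among the types. We do this with two auxiliary functions. Put $a=\rho\delta$ if $\rho<\delta^2$, and $a=0$ otherwise. Let
\[
b=\Gamma-a,\qquad \alpha=\frac a{1+\delta}\,,\qquad z(t)=a\Bigl(1-\frac{1-t}\rho\Bigr)_+-\alpha\Bigl(1-\frac t\rho\Bigr)_+.
\]

\begin{lemma}\label{lem-fun}
There are continuous piecewise linear functions $\varphi,\psi$ on $[0,1]$, both vanishing at $0$, such that
\begin{enumerate}[(a)]
\item $\varphi(t)+\varphi(1-t)=a$ on $[0,1]$, and $\psi(t)+\psi(1+\delta-t)=b$ on $[\delta,1]$;
\item $\varphi(t)+\psi(1-t)\le f(t)+z(t)$ on $[0,1]$;
\item $\varphi(t)/t$ is non-increasing on $(0,\frac12]$, and $\psi(t)/t$ is non-increasing on $(0,\frac{1+\delta}2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
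Call the numbers $n\delta$ and $1-n\delta$, for $0\le n\le m-1$, \emph{nodes}. They are ordered as
\[
0<\rho\le\delta<\delta+\rho\le2\delta<\dots\le(m-1)\delta<1 .
\]
Both functions will be linear between consecutive nodes. Set $\varphi(0)=0$, $\varphi(1)=a$, and
\[
\varphi(n\delta)=\alpha+n\Gamma-2\sum_{h=1}^{n-1}f(h\delta)-f(n\delta),\qquad \varphi(1-n\delta)=a-\varphi(n\delta)
\]
for $1\le n\le m-1$. Along each of the two progressions we have
\begin{equation}\label{eq-rec}
\varphi(t+\delta)=\varphi(t)+\Gamma-f(t)-f(t+\delta)\qquad(0<t<t+\delta<1).
\end{equation}
The definition gives $\varphi(\delta)=\alpha+\Gamma-f(\delta)$ and $\varphi(\rho)=\delta\alpha+\rho\Gamma/\delta+\rho\nu-f(\rho)$. Therefore
\begin{equation}\label{eq-first}
\varphi(\rho)-\frac\rho\delta\,\varphi(\delta)=\Bigl(\delta-\frac\rho\delta\Bigr)\alpha-\rho(\sigma-\nu)=0,
\end{equation}
because $\sigma-\nu=(\delta^2-\rho)_+/(1+\delta)$. If $\rho=\delta$, the two progressions have the same nodes in $(0,1)$, and \eqref{eq-rec} and~\eqref{eq-first} show that the two definitions agree. Next, set $\psi(0)=0$, $\psi(1)=-\alpha$, and $\psi(t)=\varphi(t)+f(t)-a$ at all other nodes.

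The set of nodes is invariant under $t\mapsto1-t$, and the set of nodes in $[\delta,1]$ is invariant under $t\mapsto1+\delta-t$. So it suffices to check (a) at the nodes. For $\varphi$ it holds by definition. For $\psi$ it follows from~\eqref{eq-rec} and from $\psi(\delta)+\psi(1)=b$. The function $\varphi(t)+\psi(1-t)-z(t)$ equals $f$ at the nodes and is linear between them. As $f$ is concave, (b) follows.

For (c), let $0<x<y$ be consecutive nodes. By the two symmetries, it suffices to prove $\varphi(x)/x\ge\varphi(y)/y$ when $x+y\le1$, and $\psi(x)/x\ge\psi(y)/y$ when $x+y\le1+\delta$.

If $(x,y)=(\rho,\delta)$, then \eqref{eq-first} gives the first inequality, and it also gives
\[
\psi(\rho)/\rho-\psi(\delta)/\delta=\sigma\bigl(1-a/(\rho\delta)\bigr)\ge0.
\]
If $y=1$, then only the second inequality with $m=2$ and $x=\delta$ is needed. In this case $\rho+\delta=1$, so (a) and~\eqref{eq-first} give $\varphi(\delta)=a\delta$. Hence $\psi(\delta)=\rho(\delta-a)\ge0\ge\psi(1)$.

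In all other cases $n\delta\le x<y\le(n+1)\delta$ with $1\le n\le m-2$. Then $\delta<1/2$, and the definition of $a$ yields $\alpha\le a\le\min\{\delta\sigma,\delta/4\}$. Consider the quadratic polynomial
\[
P(t)=n\Gamma+(t-n\delta)\frac{\varphi(\delta)}\delta-\sum_{h=0}^{n-1}\bigl(f(t-h\delta)+f(t-h\delta-\delta)\bigr).
\]
By \eqref{eq-rec} and~\eqref{eq-first}, it agrees with $\varphi$ at $n\delta+\rho$ and at $(n+1)\delta$, while $P(n\delta)=\varphi(n\delta)-\alpha$. Its leading coefficient is $2n$, and
\[
P(0)=n(n+1)\delta\Bigl(1+\frac{2(n-1)\delta}3\Bigr)-n\alpha .
\]
Consequently,
\begin{align*}
\frac{\varphi(x)}x-\frac{\varphi(y)}y&\ge\frac{y-x}{xy}\bigl(P(0)-2nxy\bigr),\\
\frac{\psi(x)}x-\frac{\psi(y)}y&\ge\frac{y-x}{xy}\bigl(P(0)-a-(2n-1)xy\bigr).
\end{align*}
Suppose that $x+y\le1$, so that $2xy\le y\bigl(1-(y-x)\bigr)$. Either $y=(n+1)\delta$ and $y-x\ge\sigma$, or $y=(n+1)\delta-\sigma$. In both cases $2xy\le(n+1)\delta-\delta\sigma\le P(0)/n$, as required.

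Suppose that $x+y\le1+\delta$. Then $xy\le(n+1)\delta(1+\delta)/2$, and so
\begin{align*}
P(0)+n\alpha-(2n-1)xy&\ge(n+1)\delta\Bigl(\frac{1-\delta}2+\frac{(n-1)(2n-3)\delta}3\Bigr)\\
&\ge\frac{(n+1)\delta}4\ge n\alpha+a .
\end{align*}
This proves~(c).
\end{proof}

\begin{lemma}\label{lem-mod}
There is a constant $\Lambda=\Lambda(k)>0$ with the following property. For all $p,q$ with $p/q=k$ and all $X\in V$, there are masses $\omega(S,M)\ge0$ of total at most $\Lambda$ on the pairs consisting of a star $S$ and an intersecting family $M$, such that every $A\in V$ of type $t$ satisfies
\[
\Delta(A):=\sum_{S,M}\omega(S,M)\bigl(\mathbf 1_M(A)-\mathbf 1_S(A)\bigr)\ge\frac{t+u}2-tu-\frac{1-\gamma}k\,.
\]
Moreover, $\sum_M\omega(S,M)$ depends only on whether $S$ is inner or outer.
\end{lemma}

\begin{proof}
For a star $S$ and a \emph{threshold} $x\in[0,1/2)$, define
\[
S^x=\bigl(S\cup\{A:t\ge1-x\}\bigr)\setminus\{A:t\le x\},\qquad
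\widetilde S^x=\bigl(S\cup\{A:u\ge1-x\}\bigr)\setminus\{A:u\le x\}.
\]
These families are intersecting, since disjoint sets satisfy $t+t'\le1$ and $u+u'\le1$. We use three groups of pairs. In each group the star is uniform among those of the stated kind, and we prescribe the total mass of the pairs with threshold at least $x$. Only finitely many values of $x$ matter for given $p$ and $q$.
\begin{enumerate}[1)]
\item Pairs $(S,S^x)$ with $S$ inner. The prescribed mass is $(\varphi(x)/x-a)/(1+\delta)$ for $0<x<1/2$. By Lemma~\ref{lem-fun}(a), they contribute $at-\varphi(t)$ to $(1+\delta)\Delta(A)$.
\item Pairs $(S,\widetilde S^x)$ with $S$ outer. The prescribed mass is $(\psi((1+\delta)x)/x-b)/(1+\delta)$ for $0<x<1/2$. In the same way, they contribute $bu-\psi(1-t)$.
\item Pairs $(S,S^x)$ with $S$ outer. The prescribed mass is $e(x)=a(1-x/\rho)_+/(1+\delta-x)$ for $0\le x<1/2$. They contribute $(\delta+t)e(1-t)-(1-t)e(t)$, which is at least $z(t)$. Here the formula for $e$ is used on all of $[0,1]$; it gives zero on $[1/2,1]$, as $\rho\le1/2$.
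\end{enumerate}
By Lemma~\ref{lem-fun}(a) and~(c), the first two prescribed functions are non-negative and non-increasing, and clearly so is the third. Hence such masses exist. The three functions are bounded and depend only on $k$.

By Lemma~\ref{lem-fun}(b), the three groups together contribute at least $\alpha t+(\gamma-\alpha)u-tu$ to $\Delta(A)$. Since $t+(k-1)u=1$, the required bound equals $\alpha't+(\gamma-\alpha')u-tu$, where $\alpha'=1/2-(1-\gamma)/k$. We supply the difference $(\alpha'-\alpha)(t-u)$ by pairs of total mass $|\alpha'-\alpha|$ in which $S$ and $M$ are uniform stars of opposite kinds.
\end{proof}

\begin{theorem}\label{thm-upper}
For every rational $k\in(2,3)$ and all sufficiently large $d$, we have $g(k,d)\le c(k)/(d-O_k(1))$.
\end{theorem}

\begin{proof}
Put
\[
H=\lceil2k\Lambda\rceil,\qquad r=\frac{2(k-1)}{k(L-2H)}\,,\qquad \eps=(1-\gamma)r,\qquad\kappa=k+\eps .
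\]
Let $d$ be so large that $L>2H$ and $r\Lambda\le1/k$. By~\eqref{eq-c}, it suffices to show that $g(k,d)\le\eps$.

On the base we use a uniformly random star $M_{L+1}$, which gives coverage $\kappa/k\ge1$. Each thread is described by a sequence $M_{L+1},M_L,\dots,M_1$ of intersecting families, and it uses $M_{\ell+1}\cap M_\ell$ on layer $\ell$. We say that it \emph{changes} on layer $\ell$ if $M_\ell\ne M_{\ell+1}$. If $M_1$ is an inner star for every plus thread, then the structural hypotheses of Lemma~\ref{lem-ext} hold.

The threads start with the following masses: $1/k$ for plus inner, $(k-1)/k$ for plus outer, $(\kappa-1)/k$ for minus inner, and $(\kappa-1)(k-1)/k$ for minus outer. Call the layers $H+1,\dots,L-H$ \emph{middle}. There are three sorts of threads.
\begin{itemize}
\item The \emph{movers} are all plus outer threads, together with mass $(k-1)/k$ of the minus inner threads, taken evenly from the inner stars. A mover changes once, on a uniformly random middle layer, to a uniformly random star of the opposite kind.
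\item The \emph{helpers} are taken from the plus inner and the minus outer threads. For each pair $(S,M)$ of Lemma~\ref{lem-mod}, mass $r\,\omega(S,M)$ changes from $S$ to $M$ on a uniformly random one of the last $H$ layers, and back to $S$ on a uniformly random one of the first $H$ layers. There are enough threads for this because $r\Lambda\le1/k$.
\item All other threads never change.
\end{itemize}
Every plus thread ends with an inner star, so it remains to bound the coverage of a set $A$ of type $t$.

First pretend that the helpers never change. On each middle layer, movers of mass $r/2$ change in each direction. So for every $\ell$, each star occurs as $M_\ell$ with mass $\kappa/p$. The coverage is then $1+\eps/k-r\bigl((t+u)/2-tu\bigr)$ on a middle layer and $1+\eps/k$ on any other layer.

On a middle layer the helpers add $r\Delta(A)$, which brings the coverage to at least one. On any other layer they add at least $yr\Delta(A)-r\Lambda/H$ for some $y\in[0,1]$. Since $u\le1-t$,
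\[
t+u-2tu\ge t^2+\frac{(1-t)^2}{k-1}\ge\frac1k\,.
\]
Hence $\Delta(A)\ge1/(2k)-(1-\gamma)/k$. The right-hand side is negative, so it is also a lower bound on $y\Delta(A)$. The coverage is therefore at least $1+r/(2k)-r\Lambda/H\ge1$.
\end{proof}

\subsection{Lower bound}

A \emph{fractional clique} is a non-negative weight function $w$ on $V$ such that $w(I)\le1$ for every intersecting family $I$. As in the lower bound for $d=6$ in~\cite{HKKSV}, we use a fractional clique of total weight $k$ that depends only on the type. We need one that gives little weight to the intersections of inner and outer stars.

\begin{proposition}\label{prop-clique}
Let $p/q=k$ and $X\in V$. There is a fractional clique $w$ of total weight $k$, constant on each type, such that $w(S_i\cap S_j)=\gamma$ whenever $i\in X$ and $j\notin X$. The sets of type $0$ have total weight $\delta+\rho$.
\end{proposition}

\begin{proof}
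Choose $\lambda\in[0,1]$ with $\lambda\sigma=\nu$, and put $\theta=1/(1+\delta)$. For a family $I$, let $\mu(t)$ be the proportion of the sets of type $t$ that lie in $I$. Define $w$ by
\begin{align*}
w(I)={}&(\rho+\nu)\mu(1)+(\delta+\rho)\mu(0)+\delta\sum_{n=1}^{m-1}\bigl(\mu(n\delta)+\mu(1-n\delta)\bigr)\\
&+\lambda\bigl(\rho\mu(1-\delta)-\delta\mu(1-\rho)\bigr).
\end{align*}
All arguments of $\mu$ are multiples of $1/q$. The weights are non-negative because $1-\rho=(m-1)\delta$, and their total is $2\rho+\delta+2(m-1)\delta=k$. For $I=S_i\cap S_j$ we have $\mu(t)=\theta f(t)$. Since $\rho f(\delta)-\delta f(\rho)=-\rho\delta\sigma$, this gives $w(I)=\theta\Gamma=\gamma$.

Now let $I$ be intersecting, and fix $i\in X$ and $j\notin X$. By Lemma~\ref{lem-round} with $J=\varnothing$, it suffices to prove $w(I)\le1$ when $I$ has property~(c) of that lemma. We use two facts about adjacent types $t$ and $t'$, which may be equal. First, $\mu(t)+\mu(t')\le1$, as one sees from a random pair of disjoint sets of these types. Second, let $T\subseteq\{i,j\}$ be contained in some set of type $t$. If $I$ has all sets of type $t$ that contain $T$, then every member of $I$ of type $t'$ meets $T$.

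\smallskip\noindent\emph{Case 1: $\mu(0)>0$.} Then $\mu(1)=0$. Either $\mu(0)=1$ and $\mu(1-\rho)=0$, or the members of type $0$ are exactly those containing $j$. In the latter case $\mu(0)=\theta$ and $\mu(1-\rho)\le\rho\theta$. Either way $\rho\mu(0)+\delta\mu(1-\rho)\le\rho$, and so
\begin{align*}
w(I)={}&\delta\sum_{n=0}^{m-2}\bigl(\mu(n\delta)+\mu(1-\delta-n\delta)\bigr)+\lambda\rho\bigl(\mu(0)+\mu(1-\delta)\bigr)\\
&+(1-\lambda)\bigl(\rho\mu(0)+\delta\mu(1-\rho)\bigr)\ \le\ (m-1)\delta+\rho=1 .
\end{align*}

\noindent\emph{Case 2: $\mu(0)=0$, and every member of type $\rho$ contains $i$.} We claim that $\delta\mu(\rho)+\rho\mu(1-\delta)\le\rho$. This is clear if $\mu(\rho)=0$. If the members of type $\rho$ are exactly those containing $i$, then $\mu(\rho)=\rho$ and $\mu(1-\delta)\le1-\delta$. Otherwise they are exactly those containing $\{i,j\}$, and then $\mu(\rho)=\rho(1-\rho)\theta$ and $\mu(1-\delta)\le1-\delta\theta$. The claim follows, and it gives
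\begin{align*}
w(I)={}&(\rho+\nu)\mu(1)+\delta\sum_{n=1}^{m-2}\bigl(\mu(n\delta)+\mu(1-n\delta)\bigr)\\
&+(1-\lambda)\delta\bigl(\mu(\rho)+\mu(1-\rho)\bigr)+\lambda\bigl(\delta\mu(\rho)+\rho\mu(1-\delta)\bigr)\\
\le{}&\rho+\lambda\sigma+(m-2)\delta+(1-\lambda)\delta+\lambda\rho=1 .
\end{align*}

\noindent\emph{Case 3: $\mu(0)=0$, and some member of type $\rho$ avoids $i$.} Then $I$ has all sets of type $\rho$ that contain $j$. Hence $\mu(1-\delta)\le\delta\theta$ and $\mu(1-\rho)\le\rho\theta$, and
\begin{align*}
w(I)={}&(\rho+\nu)\mu(1)+\delta\sum_{n=1}^{m-2}\bigl(\mu(n\delta)+\mu(1-\delta-n\delta)\bigr)\\
&+(\delta+\lambda\rho)\mu(1-\delta)+(1-\lambda)\delta\mu(1-\rho)\\
\le{}&\rho+\nu+(m-2)\delta+\theta\delta(\delta+\rho)=1+\nu-\theta\delta(1-\rho)\le1.\qedhere
\end{align*}
\end{proof}

Together with Theorem~\ref{thm-upper}, the next result proves Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-lower}
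Let $k=p/q\in(2,3)$ and $N=\binom{p-1}{q-1}$. Then $g(k,d)\ge c(k)/(d+4N+2)$ for all $d\ge4$.
\end{theorem}

\begin{proof}
Take a rational $\eps>g(k,d)$ and apply Lemma~\ref{lem-univ} with $\kappa=k+\eps$. Fix $X$, and let $w$ be given by Proposition~\ref{prop-clique}. Independently of everything else, choose the sign $+$ with probability $1/\kappa$ and the sign $-$ otherwise. Let $I_0,\dots,I_D$ be the families with that sign. Then $\Prob(A\in I_\ell)=1/\kappa$ for all $A$ and $\ell$, so
\[
\E\bigl(1-w(I_\ell)\bigr)=\eps/\kappa\qquad\text{and}\qquad\E\bigl(N-|I_\ell|\bigr)=N\eps/\kappa .
\]
As $I_{\ell-1}\cup I_\ell$ is intersecting, we have $w(I_{\ell-1}\setminus I_\ell)\le1-w(I_\ell)$. Therefore
\begin{equation}\label{eq-chain}
\E\bigl(1-w(I_0\cap I_D)\bigr)\le\sum_{\ell=0}^D\E\bigl(1-w(I_\ell)\bigr)=\frac{(D+1)\eps}\kappa\,.
\end{equation}

The event $X\in I_0$ is determined by the sign, so it is independent of $F$. Since $\Prob(X\in F)\ge1/\kappa$ and $\kappa>2$, the set $X$ lies in exactly one of $I_0$ and $F$ with probability at least $2(\kappa-1)/\kappa^2$. By the Erd\H os--Ko--Rado Theorem, $I_0$ and $I_D$ are both stars except with probability at most $2N\eps/\kappa$, and $I_D=F$ whenever $I_D$ is a star. So with probability at least $2(\kappa-1)/\kappa^2-2N\eps/\kappa$, the families $I_0$ and $I_D$ are stars of opposite kinds. In that event $w(I_0\cap I_D)=\gamma$. Now \eqref{eq-chain} and~\eqref{eq-c} give
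\[
(D+1+2N)\,\eps\ge2(1-\gamma)\frac{\kappa-1}\kappa\ge\frac{c(k)}2\,.\qedhere
\]
\end{proof}

\section{Points of continuity}\label{sect-cont}

We will show that the families of Lemma~\ref{lem-univ} can, at a small loss, be made to depend only on the type and on a bounded number of elements. Families of this form can then be applied to a graph with a slightly larger fractional chromatic number, by sampling its colors.

Lemma~\ref{lem-round} takes care of the layers. For the base we use the following theorem of Ellis, Keller and Lifshitz, which is the case $t=1$ of their approximation by $t$-intersecting juntas. Results of this kind go back to Dinur and Friedgut~\cite{DF}; see also Friedgut and Regev~\cite{FR}.

\begin{theorem}[\cite{EKL}]\label{thm-junta}
For all $\zeta,\eta>0$ there are $j_0$ and $n_0$ with the following property. If $n\ge n_0$, $\zeta n<r<(1/2-\zeta)n$ and $\A\subseteq\binom{[n]}r$ is intersecting, then there are a set $J\subseteq[n]$ with $|J|\le j_0$ and an intersecting family $\A'\subseteq\binom{[n]}r$ such that membership in $\A'$ depends only on the intersection with $J$, and $|\A\setminus\A'|\le\eta\binom nr$.
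\end{theorem}

For $F\subseteq V$, let $F^*$ be the family of all sets in $V$ that meet every member of $F$.

\begin{proposition}\label{prop-junta}
For every compact interval $Q\subset(2,3)$ and every $\eta>0$ there is $j_0$ with the following property. If $p/q\in Q$, $q$ is sufficiently large and $F\subseteq V$, then there are a set $J\subseteq[p]$ with $|J|\le j_0$ and cross-intersecting families $\G_1,\G_2$ of subsets of $J$ such that $A\cap J\in\G_1$ for all but $\eta|V|$ sets $A\in F$, and $A\cap J\in\G_2$ for all but $\eta|V|$ sets $A\in F^*$.
\end{proposition}

\begin{proof}
The sets $A\cup\{p+1\}$ with $A\in F$ and the sets $A\cup\{p+2\}$ with $A\in F^*$ form an intersecting family in $\binom{[p+2]}{q+1}$. Note that $\binom{p+2}{q+1}\le6|V|$. Apply Theorem~\ref{thm-junta} with $\eta/6$, and delete $p+1$ and $p+2$ from the resulting set $J$. For $h=1,2$, let $\G_h=\{A\cap J: A\in V,\ A\cup\{p+h\}\in\A'\}$. For large $q$ we have $p-j_0\ge2q$, so any two disjoint subsets of $J$ are the intersections of $J$ with two disjoint members of $V$. Hence $\G_1$ and $\G_2$ are cross-intersecting.
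\end{proof}

\begin{lemma}\label{lem-cont}
Let $Q\subset(2,3)\setminus E_d$ be a compact interval and $0<\eta<1/15$. There is $\tau>0$ such that all rationals $k,k'\in Q$ with $0<k'-k<\tau$ satisfy
\[
k'+g(k',d)\le\frac{k+g(k,d)}{1-15\eta}\,.
\]
\end{lemma}

\begin{proof}
Let $j_0$ be given by Proposition~\ref{prop-junta}. The number $\tau$ will depend only on $Q$, $\eta$ and $j_0$. Put $\delta=k-2$ and $\delta'=k'-2$. As $g(k,d)\le g(k,3)=1$, we can take an arbitrary rational $\kappa$ with $k+g(k,d)<\kappa<5$.

Let $v\mapsto B_v$ be a homomorphism from a graph $G$ to $K_{p'/q'}$, where $p'/q'=k'$, and let $W$ be a set of vertices at pairwise distance at least $d$. We verify the hypotheses of Lemma~\ref{lem-ext} with $15\eta$ in place of $\eta$.

\smallskip\noindent\emph{New types.} For $v$ in a layer of $s\in W$, put $t_v=|B_v\cap B_s|/q'$. Call an edge \emph{internal} if its ends lie in layers of the same vertex of $W$, and not both in layer $D$. (Layer $D$ exists only if $d$ is odd.) We define rational numbers $\hat t_v\in[0,1]$ such that
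\begin{enumerate}[(i)]
\item $|\hat t_v-t_v|=O_Q(\tau)$, and $\hat t_v=0$ on first layers;
\item $t_v>0$ implies $\hat t_v>0$, and $t_v<1$ implies $\hat t_v<1$;
\item for every internal edge $vv'$, the numbers $1-\hat t_v-\hat t_{v'}$ and $\hat t_v+\hat t_{v'}-1+\delta$ have the same signs (zero or positive) as $1-t_v-t_{v'}$ and $t_v+t_{v'}-1+\delta'$, respectively.
\end{enumerate}

Suppose first that $Q\subset(2+\frac1m,2+\frac1{m-1})$ with $2\le m\le D-1$. The $2m$ numbers $n\delta$ and $1-n\delta$ with $0\le n<m$ are distinct, and they appear in the same order as the corresponding numbers for $\delta'$. Let $\pi$ be the increasing bijection of $[0,1]$ that maps $n\delta'$ to $n\delta$ and $1-n\delta'$ to $1-n\delta$, and is linear in between. Then $\pi(1-t)=1-\pi(t)$ on $[0,1]$, and $\pi(1-\delta'-t)=1-\delta-\pi(t)$ on $[0,1-\delta']$. Hence $\hat t_v=\pi(t_v)$ satisfies (i)--(iii).

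Otherwise $Q\subset(2,2+\frac1{D-1})$. A cycle of length $2\ell+1$ has fractional chromatic number $2+1/\ell$, so $G$ has no odd cycle of length at most $2D-1$. Thus every internal edge joins two consecutive layers. We put $\hat t_v=(\delta/\delta')t_v$ on odd layers and $\hat t_v=1-(\delta/\delta')(1-t_v)$ on even layers. Again (i)--(iii) hold.

Choose $p$ and $q$ with $p/q=k$ such that all numbers $q\hat t_v$ are integers and $q$ is large in terms of $G$, the numbers $\hat t_v$, and the other parameters. Recall that $j_0$ does not depend on $q$.

\smallskip\noindent\emph{The random sets.} Sample an outcome $\omega$ from the probability space of Lemma~\ref{lem-univ} for $p$, $q$ and $\kappa$. Apply Proposition~\ref{prop-junta} to $F$, and put $\B=\G_1\cap\G_2$. Let $\T=\G_2$ if $d$ is even, and $\T=\B$ if $d$ is odd. Choose a uniformly random map $\chi:J\to[p']$, and put $R_v=\chi^{-1}(B_v)$ for all vertices $v$. A vertex $v$ of the base belongs to $U^+$ and $U^-$ if and only if $R_v\in\B$.

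For each $s\in W$ we do the following. Choose $X\in V$ uniformly subject to $X\cap J=R_s$. Let $i$ and $j$ be the least elements of $X\setminus J$ and of $[p]\setminus(X\cup J)$, respectively. Extend $\chi$ to a map $\chi_s$ on $J'=J\cup\{i,j\}$ by choosing $\chi_s(i)\in B_s$ and $\chi_s(j)\in[p']\setminus B_s$ uniformly. Apply Lemma~\ref{lem-round} to the families $I^\pm_\ell$ that belong to $\omega$ and $X$.

For $v$ in layer $\ell$ of $s$, choose $A_v\in V$ uniformly among the sets of type $\hat t_v$ with $A_v\cap J'=\chi_s^{-1}(B_v)$. Such sets exist by~(ii), as $q$ is large. For $\ell<L$, we put $v$ in $U^\pm$ if $A_v\in\widehat I^\pm_\ell$. For $\ell=L$, we require in addition that $R_v\in\T$.

\smallskip\noindent\emph{Independence.} The family $I_1^+$ has no set of type $0$, and hence neither has $\widehat I_1^+$. By~(i), $U^+$ avoids the first layers.

Let $vv'$ be an edge of $G-W$, so that $R_v\cap R_{v'}=\varnothing$. If it is not internal and both its ends lie in $U^+\cup U^-$, then one of $R_v,R_{v'}$ lies in $\B\subseteq\G_1$ and the other lies in $\G_2$. This is impossible.

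Suppose that $vv'$ is internal. The sets $B_v$ and $B_{v'}$ split $B_s$ into three parts and the complement of $B_s$ into three parts. The sizes of these parts, divided by $q'$, are
\[
t_v,\quad t_{v'},\quad 1-t_v-t_{v'}\qquad\text{and}\qquad 1-t_v,\quad 1-t_{v'},\quad t_v+t_{v'}-1+\delta' .
\]
By (ii) and~(iii), the corresponding six numbers for $\hat t_v$, $\hat t_{v'}$ and $\delta$ are non-negative, and they are positive whenever the original ones are. Since $q$ is large, we can split $X$ and its complement into parts of $q$ times these sizes, placing each $e\in J'$ in the part corresponding to that of $\chi_s(e)$. This gives two disjoint sets with the same types and the same intersections with $J'$ as $A_v$ and $A_{v'}$. By Lemma~\ref{lem-univ}(a) and Lemma~\ref{lem-round}(b),(c), neither $U^+$ nor $U^-$ contains both $v$ and $v'$.

\smallskip\noindent\emph{Probabilities.} Let $v$ lie in layer $\ell$ of $s$. We compare $(\omega,X,A_v)$ with an ideal experiment $(\omega,X,A)$, in which $X\in V$ is uniform, $A$ is a uniform set of type $\hat t_v$ with respect to $X$, and $(X,A)$ is independent of $\omega$.

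Given $\omega$ and the intersections $X\cap J$ and $A\cap J'$, the two experiments have the same distribution. Reveal these intersections one element at a time, in at most $2j_0+2$ steps. In the real experiment, an element of $J$ lies in $X$ with probability $1/k'$. An element of $J'$ lies in $A_v$ with probability $t_v$ if it is in $X$, and with probability $(1-t_v)/(k'-1)$ otherwise. In the ideal experiment, the corresponding conditional probabilities are $1/k$, $\hat t_v$ and $(1-\hat t_v)/(k-1)$, up to an error $O((j_0+1)/q)$. By~(i), the total variation distance between the experiments is at most $\eta$ if $\tau$ is small and $q$ is large.

In the ideal experiment, Lemma~\ref{lem-round}(a) allows us to replace $\widehat I^\pm_\ell$ by $I^\pm_\ell$ when computing the probability that $v$ is selected. The set $A$ is uniform in $V$ and independent of $\omega$. Moreover, $I^\pm_L\subseteq F^*$ if $d$ is even, and $I_L^\pm\subseteq F\subseteq F^*$ if $d$ is odd. So the additional condition on the last layer costs probability at most $2\eta$. Therefore $\Prob(v\in U^\pm)\ge\Prob(A\in I^\pm_\ell)-3\eta$.

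For $v$ in the base, the same comparison of $R_v$ with $A\cap J$ gives $\Prob(v\in U^\pm)\ge\Prob(A\in F)-3\eta\ge1/\kappa-3\eta$. By Lemma~\ref{lem-univ}(d), every $v\notin W$ satisfies
\[
\Prob(v\in U^+)+(\kappa-1)\Prob(v\in U^-)\ge1-3\kappa\eta\ge1-15\eta .
\]
Apply Lemma~\ref{lem-ext}, and let $\kappa$ decrease to $k+g(k,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cont}]
The function $k+g(k,d)$ is non-decreasing. By Lemma~\ref{lem-cont}, it is uniformly continuous on the rational points of every compact interval in $(2,3)\setminus E_d$. Hence it is continuous on $(2,3)\setminus E_d$. Theorem~\ref{thm-old} gives continuity on $(3,\infty)$.

It remains to consider $k=2$. Monotonicity gives $g(k,d)\ge g(2,d)-(k-2)$. For rational $k\in[2,2+\frac1{D-1})$, Theorems 3.2, 4.2, 5.2 and 6.2 of~\cite{HKKSV} bound $g(k,d)$ from above by a continuous function of $k$. At $k=2$, the equations defining that function reduce to those in Theorem~\ref{thm-old}, so its value there is $g(2,d)$. By monotonicity again, $g(k,d)\to g(2,d)$ as $k\to2$.
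\end{proof}

\section{Points of discontinuity}\label{sect-jump}

\subsection{Upper bounds}

The next construction changes stars in alternating directions, in the manner of~\cite{KKKLV}. On the first layer it uses the observation from~\cite{HKKSV} that neighborhoods are independent when $k<3$. For $d=5,6,7$, the resulting bounds are in~\cite{HKKSV}.

\begin{proposition}\label{prop-three}
Let $k\in(2,3)$ be rational, $d\ge5$ and $d'=\lfloor d/4\rfloor$. If $\eps>0$ satisfies $(d'+k-2)\,\eps=R_d(k,\eps)$, then $g(k,d)\le\eps$.
\end{proposition}

\begin{proof}
Note that $\eps<1$, and put $\kappa=k+\eps$. If $d$ is even, we count the base as layer $D$. On each of the layers $D,D-1,\dots,2$, a thread either uses its current star or is \emph{idle}, which means that it uses the empty family. It changes its star only after being idle. It then takes a uniformly random outer star if it was idle on an even layer, and a uniformly random inner star if it was idle on an odd layer. Idle threads are always taken evenly from the stars of a given kind.

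If $d$ is even, the family on the base is empty with probability $\eps/\kappa$, and a uniformly random star otherwise. If $d$ is odd, it is a uniformly random star, and on layer $D$ we make idle mass $\eps/k$ of the minus inner threads and mass $\eps(k-1)/k$ of the outer threads. The latter are minus threads if $D$ is even, and plus threads if $D$ is odd. On a layer $\ell$ with $2\le\ell<D$, we make idle mass $\eps$ of the minus inner threads if $\ell$ is even, and mass $\eps$ of the plus outer threads if $\ell$ is odd.

On each of these layers, the inner stars in use have mass $1$ and the outer stars have mass $k-1$. So the coverage is one. After layer $2$, the mass of the minus outer threads is
\begin{gather*}
\frac{(\kappa-1)^2}\kappa+(d'-1)\eps,\qquad \frac{(\kappa-1)(k-1)+\eps}k+(d'-1)\eps,\\
\frac{(\kappa-1)(k-1)}\kappa+d'\eps,\qquad \frac{(\kappa-1)(k-1)}k+d'\eps
\end{gather*}
for $d\equiv0,1,2,3\pmod4$, respectively. In every case it equals
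\[
k-1-R_d(k,\eps)+d'\eps=k-1-(k-2)\eps .
\]
This mass never decreases during the construction, so it is always at most $k-1$. Hence there are always enough minus inner threads. There are also enough plus outer threads, since all outer threads together have mass $k-1+\eps$ after each even layer.

The first layer is independent, and its vertices have type $0$. The threads that were idle on layer $2$ are minus threads of mass $\eps$, and we use them on the whole first layer. The other minus outer threads have mass $(k-1)(1-\eps)$, and they keep their stars. All remaining threads are idle. The coverage is $\eps+(1-\eps)=1$, and Lemma~\ref{lem-ext} applies.
\end{proof}

\subsection{Lower bounds for distances five and seven}

\begin{proposition}\label{prop-57}
For every rational $k\in[5/2,3)$ we have $g(k,5)\ge1/k$ and $g(k,7)\ge1/(k+1)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem-univ} with a rational $\kappa>k+g(k,d)$, and choose $X\in V$ uniformly and independently. Write the fractional clique of Proposition~\ref{prop-clique} as $w=w_0+w_1$, where $w_0$ is its restriction to type $0$. As $m=2$, the total weights of $w_0$ and $w_1$ are $1$ and $k-1$. (A clique with this property was first constructed in \cite[Proposition~4.4]{HKKSV}.) Averaging over $X$ gives $\E\,w_0(F)\le1/k$ and $\E\,w_1(F)\le(k-1)/k$. Furthermore, $w_0(I_1^+)=0$, and $w_0(I^\pm_\ell)+w_1(I^\pm_2)\le1$ for $\ell\in\{1,3\}$ with $\ell\le D$.

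For $d=5$, sum the identities of Lemma~\ref{lem-univ}(d) with weights $w_0$ for $\ell=1$ and $w_1$ for $\ell=2$. Since $I_2^+\subseteq F$, we obtain $k\le(k-1)/k+(\kappa-1)$, that is, $\kappa\ge k+1/k$.

For $d=7$, add the identities for $\ell=3$ with weights $w_0$. Since $I_3^-\subseteq F$, we obtain $k+1\le1+(\kappa-1)(1+1/k)$, that is, $\kappa\ge k+1/(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-jump}]
For $d\ge5$, the bound of Proposition~\ref{prop-three} tends to $g(3,d+4)<g(3,d)$ as $k\to3$. For $d=4$, the jump at $3$ follows from Theorems~\ref{thm-old} and~\ref{thm-source}. Propositions~\ref{prop-three} and~\ref{prop-57} give $g(k,5)$ and $g(k,7)$ for rational $k\in[5/2,3)$, and monotonicity of $k+g(k,d)$ extends the formulas to real $k$.

By Theorem~\ref{thm-cont}, only the jumps at $5/2$ for $d=6$ and $d=7$ remain to be checked. For rational $k<5/2$, Theorems~4.2 and~6.2 of~\cite{HKKSV} give
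\[
g(k,6)\le\tfrac12\bigl(\sqrt{k^2+4/(k-1)}-k\bigr)\qquad\text{and}\qquad g(k,7)\le\frac1{k^2-k+1}\,.
\]
At $k=5/2$ these expressions are strictly smaller than $g(5/2,6)$, given by Theorem~\ref{thm-source}, and $g(5/2,7)=2/7$, respectively.
\end{proof}

\section{Open problems}\label{sect-open}

Theorem~\ref{thm-main} gives only the leading term of $g(k,d)$, and we have not found the exact value for general $k\in(2,3)$ and $d$. The error term in Theorem~\ref{thm-lower} depends on the denominator of $k$. It would be interesting to find an estimate that remains useful when $k-2$ is of order~$1/d$, since this is where the passage from $c(k)\approx4/3$ to the constant $2$ for bipartite graphs should take place.

Of Conjecture~\ref{conj}, it remains to decide whether $g(\cdot,d)$ jumps at $2+1/m$ when $d\ge8$ and $2\le m<\lfloor d/2\rfloor$. As $c$ is continuous on $(2,3)$, the leading term does not reveal such jumps. A finer analysis of the layers close to a precolored vertex seems to be needed.

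\begin{thebibliography}{99}
\bibitem{Alb} M.~O. Albertson, You can't paint yourself into a corner, \emph{J. Combin. Theory Ser. B} 73 (1998), 189--194.
\bibitem{AW} M.~O. Albertson and D.~B. West, Extending precolorings to circular colorings, \emph{J. Combin. Theory Ser. B} 96 (2006), 472--481.
\bibitem{Day} D.~E. Daykin, Erd\H os--Ko--Rado from Kruskal--Katona, \emph{J. Combin. Theory Ser. A} 17 (1974), 254--255.
\bibitem{DF} I.~Dinur and E.~Friedgut, Intersecting families are essentially contained in juntas, \emph{Combin. Probab. Comput.} 18 (2009), 107--122.
\bibitem{EKL} D.~Ellis, N.~Keller and N.~Lifshitz, Stability for the Complete Intersection Theorem, and the forbidden intersection problem of Erd\H os and S\'os, \emph{J. Eur. Math. Soc.} 26 (2024); arXiv:1604.06135.
\bibitem{EKR} P.~Erd\H os, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford (2)} 12 (1961), 313--320.
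\bibitem{EFK} P.~L. Erd\H os, P.~Frankl and G.~O.~H. Katona, Extremal hypergraph problems and convex hulls, \emph{Combinatorica} 5 (1985), 11--26.
\bibitem{FR} E.~Friedgut and O.~Regev, Kneser graphs are like Swiss cheese, \emph{Discrete Analysis} 2018:2.
\bibitem{HKKSV} J.~van den Heuvel, D.~Kr\'al', M.~Kupec, J.-S. Sereni and J.~Volec, Extensions of fractional precolorings show discontinuous behavior, \emph{J. Graph Theory} 77 (2014), 299--329; arXiv:1205.5405.
\bibitem{Kat} G.~O.~H. Katona, A general 2-part Erd\H os--Ko--Rado theorem, arXiv:1703.00287.
\bibitem{KKKLV} D.~Kr\'al', M.~Krnc, M.~Kupec, B.~Lu\v zar and J.~Volec, Extending fractional precolorings, \emph{SIAM J. Discrete Math.} 26 (2012), 647--660.
\bibitem{Lov} L.~Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.
\bibitem{SU} E.~R. Scheinerman and D.~H. Ullman, \emph{Fractional Graph Theory}, Wiley, 1997.
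\end{thebibliography}

\end{document}
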